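\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\horiz}{\mathrm{horiz}_\nu}

\title{Corner peeling and the faces of $\nu$-associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Von Bell and Yip proved that the face poset of the $\nu$-associahedron is isomorphic to the contraction posets of $\nu$-Schr\"oder trees and of $\nu$-Schr\"oder paths. We give a short, self-contained proof. Every $\nu$-Schr\"oder tree has a node at the right end of its bottom row, and this node is alone in its column, its row, or both. These three cases match the three possible first steps of a path. Peeling the node off gives the bijection by induction, and the same peeling identifies the cover relations.
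\end{abstract}

\maketitle

\section{Introduction}

The faces of the {\em associahedron} are counted by the small Schr\"oder numbers, and its edge graph is the Hasse diagram of the {\em Tamari lattice}. Pr\'eville-Ratelle and Viennot~\cite{PV17} attached a generalized Tamari lattice to every lattice path $\nu$. Ceballos, Padrol and Sarmiento~\cite{CPS19} then built the corresponding polytopal complex, the {\em $\nu$-associahedron} $A_\nu$, whose faces are indexed by certain non-crossing forests. Von Bell and Yip~\cite{BY21} brought Schr\"oder objects into this setting. They defined $\nu$-Schr\"oder paths and $\nu$-Schr\"oder trees, ordered each family by three kinds of contraction, and obtained the following results~\cite[Theorem 4.7 and Corollary 4.8]{BY21}.

\medskip
\noindent{\bf Theorem~\ref{thm:main}.}
For every lattice path $\nu$, the face poset of $A_\nu$, the poset of $\nu$-Schr\"oder trees and the poset of $\nu$-Schr\"oder paths are isomorphic.

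\medskip
\noindent{\bf Corollary~\ref{cor:dim}.}
Faces of dimension $i$ correspond to paths with $i$ diagonal steps.
\medskip

The difficulty lies in passing between trees and paths. The proof in~\cite{BY21} extends the flushing bijection of~\cite{CPS20}. It turns each set of nodes into a plane tree, defines a right-flushing and a left-flushing algorithm, and checks that each can be carried out, that each has the correct target, and that they are inverse. To follow contractions, it identifies left-flushing with a post-order traversal and matches a depth statistic on the tree with horizontal distance on the path.

We replace these steps with one operation, {\em peeling}, which deletes the row or column (or both) of the last point in the bottom row. Under peeling, trees and paths obey the same three-term recursion, and this is the whole proof of bijectivity ({\bf Theorem~\ref{thm:bijection}}). Watching one column as the peeling proceeds shows which points of the path come from vertically adjacent nodes ({\bf Lemma~\ref{lem:column}}). The contractions can then be read off ({\bf Theorem~\ref{thm:posets}}). We need no edges, traversals or flushing algorithms, and no facts about maximal trees or the $\nu$-Tamari lattice.

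The bijection itself is that of~\cite{BY21}. So are the statement of Lemma~\ref{lem:column}, the way contractions change labels, and the translation to forests in Section~\ref{sec:faces}. Our contribution is the proof by peeling. We write compatibility as the non-crossing condition for tree-like tableaux, as in~\cite{ABN13} and~\cite[Section 2]{CPS20}. Deleting the row or column of a corner is a familiar device for the tableaux that describe the exclusion process, for which see Corteel and Williams~\cite{CW07}. Viennot~\cite{Vie09} related the Catalan case of those tableaux to pairs of paths without diagonal steps.

Among later papers, Ceballos and M\"uhle~\cite{CM22} describe the bijection by flushing and refer to~\cite{BY21} for the order. Faces can also be indexed by a vertex together with a set of its ascents~\cite[Lemma 2.2.6]{CP23}, an approach which extends to other complexes~\cite{Ceb24, FCB26}. That indexing accounts for the face numbers, but does not by itself identify the cover relations with contractions of paths.

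Section~\ref{sec:paths} recalls the poset of paths, Section~\ref{sec:trees} compares it with the poset of trees, and Section~\ref{sec:faces} passes to $A_\nu$.

\section{$\nu$-Schr\"oder paths}\label{sec:paths}

Fix a path $\nu$ from $(0,0)$ to $(b,a)$ with steps $N=(0,1)$ and $E=(1,0)$, where $a,b\geq 0$. Its {\em diagram} $R_\nu$ is the set of lattice points of $[0,b]\times[0,a]$ weakly above $\nu$. This is a left-justified array whose rows get weakly longer from bottom to top, and every finite non-empty array of this kind is the diagram of a unique path. A {\em line} is a row or a column of $R_\nu$. For two points, {\em left} and {\em right} refer to the same row, {\em above} and {\em below} refer to the same column, and all four are strict. Let $\horiz(p)$ be the number of points of $R_\nu$ to the right of $p$.

\begin{definition}
A {\em $\nu$-Schr\"oder path} goes from $(0,0)$ to $(b,a)$ by steps $N$, $E$ and $D=(1,1)$ without passing below $\nu$. Thus the steps {\em allowed} at a point $p$ are $E$ if $\horiz(p)>0$, $N$ if $p$ is not in the top row, and $D$ if both conditions hold. We write these paths as words, and $\calP_\nu$ for the set of them.
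\end{definition}

\begin{definition}\label{def:moves}
Let $p$ be a lattice point of $\mu\in\calP_\nu$. Its {\em partner}, if there is one, is the last lattice point $r$ of $\mu$ before $p$ with $\horiz(r)=\horiz(p)$. A {\em contraction of $\mu$ at $p$} is one of the following replacements of a factor of $\mu$:
\[
\text{right: } EN\mapsto D,\qquad
\text{left: } N\sigma E\mapsto D\sigma,\qquad
\text{diagonal: } N\sigma ED\mapsto D\sigma D.
\]
In each case the last step of the old factor starts at $p$. In the last two cases its first step starts at the partner of $p$, and $\sigma$ is a possibly empty word. In the {\em poset of $\nu$-Schr\"oder paths}, each path is covered by its contractions.
\end{definition}

\begin{remark}
These are the moves of~\cite[Definition 3.12]{BY21}. The ``preceding'' $N$ step in that definition is the one starting at the partner, as specified in the discussion leading up to it. One may not skip past the partner: for $\nu=ENNE$ this would turn $NDE$ into $DD$, which passes below $\nu$.
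\end{remark}

\section{$\nu$-Schr\"oder trees}\label{sec:trees}

Two points of $R_\nu$ are {\em $\nu$-incompatible} if one is strictly northeast of the other and the rectangle they span stays weakly above $\nu$. The second condition says only that the southeast corner of the rectangle is in $R_\nu$. So condition~\eqref{eq:star} below says that no two nodes are $\nu$-incompatible.

\begin{definition}
A {\em $\nu$-Schr\"oder tree} is a set $T\subseteq R_\nu$ of {\em nodes} which contains the {\em root} $(0,a)$, meets every line, and satisfies
\begin{equation}\label{eq:star}
\text{no point of $R_\nu$ has both a node to its left and a node above it.}\tag{$*$}
\end{equation}
We write $\calT_\nu$ for the set of these trees. A node other than the root has {\em label} $E$ if there is a node to its left, $N$ if there is a node above it, and $D$ otherwise.
\end{definition}

\subsection{The bijection between trees and paths.}

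List the nodes of $T$ as $t_0,\ldots,t_m$, taking the rows from bottom to top and reading each from right to left. The root is $t_m$. Let $\varphi(T)$ be the word formed by the labels of $t_0,\ldots,t_{m-1}$.

The {\em corner} of $R_\nu$ is the rightmost point $c$ of its bottom row. For a step $S$ allowed at the origin, the {\em peeling of type $S$} deletes
\[
\text{the column of $c$ if $S=E$,}\qquad
\text{the row of $c$ if $S=N$,}\qquad
\text{both if $S=D$,}
\]
and closes up the gaps. Since $S$ is allowed, the deleted lines avoid the root. All columns that meet the bottom row have the same length, so deleting the column of $c$ leaves the same shape as deleting the first column. Hence the new diagram, which we call $R_{\nu_S}$, is a translate of the part of $R_\nu$ weakly northeast of the end point of $S$.

\begin{theorem}\label{thm:bijection}
The map $\varphi$ is a bijection from $\calT_\nu$ to $\calP_\nu$.
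\end{theorem}

\begin{proof}
We use induction on $a+b$. If $a+b=0$, the only tree is the root and the only path is empty. Otherwise $c$ is not the root, and $\calP_\nu$ consists of the words $S\mu'$ with $S$ allowed at the origin and $\mu'\in\calP_{\nu_S}$. We decompose $\calT_\nu$ in the same way.

Let $T\in\calT_\nu$. No point of $R_\nu$ is below $c$ or to its right. If $c$ were not a node, the nodes in its row and column would therefore violate~\eqref{eq:star} at $c$. So $c=t_0$. Its label $S$ is allowed at the origin: this is clear for $E$ and $N$, and if $S=D$ then neither line through $c$ contains the root. By~\eqref{eq:star}, the peeling of type $S$ deletes exactly those lines through $c$ that contain no other node. It therefore leaves a tree $T'\in\calT_{\nu_S}$. No label changes, because $c$ is neither above nor to the left of any point. Thus $\varphi(T)=S\,\varphi(T')$.

Conversely, take an allowed step $S$ and any $T'\in\calT_{\nu_S}$. Restore the deleted lines, with $c$ as their only node. The result contains the root and meets every line. It satisfies~\eqref{eq:star}: an old point has the same nodes above it and to its left as before, a point of a new column has no node above it, and a point of a new row has none to its left. A line through $c$ contains another node exactly when it is an old line, so $c$ has label $S$.

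These constructions are mutually inverse. So $T\mapsto(S,T')$ is a bijection, and the induction hypothesis for each $\nu_S$ finishes the proof.
\end{proof}

\begin{example}\label{ex:tree}
Here are the first three peelings of a tree $T$ with $\nu=(EN)^4$ and $\varphi(T)=NENNEED$. The root is drawn as $\bullet$, and the other nodes as their labels.
\[
\setlength{\arraycolsep}{2.5pt}
\begin{matrix}
\bullet&\cdot&\cdot&\cdot&\cdot\\
\cdot&D&\cdot&E&E\\
\cdot&\cdot&\cdot&N\\
\cdot&N&E\\
\cdot&N
\end{matrix}
\quad\xrightarrow{N}\quad
\begin{matrix}
\bullet&\cdot&\cdot&\cdot&\cdot\\
\cdot&D&\cdot&E&E\\
\cdot&\cdot&\cdot&N\\
\cdot&N&E
\end{matrix}
\quad\xrightarrow{E}\quad
\begin{matrix}
\bullet&\cdot&\cdot&\cdot\\
\cdot&D&E&E\\
\cdot&\cdot&N\\
\cdot&N
\end{matrix}
\quad\xrightarrow{N}\quad
\begin{matrix}
\bullet&\cdot&\cdot&\cdot\\
\cdot&D&E&E\\
\cdot&\cdot&N
\end{matrix}
\]
\end{example}

Let $p_0,\ldots,p_m$ be the lattice points of $\varphi(T)$ in order, so that the step leaving $p_i$ is the label of $t_i$.

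\begin{lemma}\label{lem:column}
The node $t_j$ is the nearest node below $t_k$ if and only if $p_j$ is the partner of $p_k$ and the step leaving $p_j$ is $N$.
\end{lemma}

\begin{proof}
Either condition implies that $t_j$ has label $N$. Assume this, and let $t_\ell$ be the nearest node above $t_j$. It suffices to show that $p_\ell$ is the first point after $p_j$ with the same value of $\horiz$, since both conditions then say that $k=\ell$.

After $i$ peelings, the diagram is a translate of the part of $R_\nu$ weakly northeast of $p_i$, and its corner is $t_i$. At that moment, exactly $\horiz(p_i)$ columns remain to the left of $t_i$. The column $C$ of $t_j$ and $t_\ell$ survives at least until $t_\ell$ is peeled. For $j<i<\ell$, it meets the row of $t_i$ but does not contain $t_i$, so it lies to the left of the corner $t_i$. Hence peeling $t_j,\ldots,t_{\ell-1}$ deletes no column to the left of $C$. It follows that $\horiz(p_\ell)=\horiz(p_j)$, and that $\horiz(p_i)>\horiz(p_j)$ for $j<i<\ell$.
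\end{proof}

\subsection{The two contraction posets.}

We take the contractions of trees from~\cite[Definition 3.3 and Section 3.2]{BY21}.

\begin{definition}\label{def:treemoves}
A {\em contraction} of $T$ removes a non-root node $q$ of one of three kinds.
\begin{itemize}
\item[1.] {\bf Right:} $q$ has label $N$ and has a node to its right.
\item[2.] {\bf Left:} $q$ has label $E$ and has a node below it.
\item[3.] {\bf Diagonal:} $q$ has label $D$ and has nodes both to its right and below it.
\end{itemize}
In the {\em poset of $\nu$-Schr\"oder trees}, each tree is covered by its contractions.
\end{definition}

\begin{theorem}\label{thm:posets}
The map $\varphi:\calT_\nu\to\calP_\nu$ is an isomorphism of posets.
\end{theorem}

\begin{proof}
Let $T\in\calT_\nu$ and $k<m$. By the reading order, $t_k$ has a node to its right exactly when an $E$ step enters $p_k$, and the nearest such node is then $t_{k-1}$. By Lemma~\ref{lem:column}, $t_k$ has a node below it exactly when $p_k$ has a partner $p_j$ that starts an $N$ step, and the nearest such node is then $t_j$. So $T$ has a contraction of a given kind at $t_k$ if and only if $\varphi(T)$ has one of that kind at $p_k$.

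Contracting at $t_k$ erases its letter from the word. Another node changes label exactly when $t_k$ was the only node to its left or the only node above it, and by~\eqref{eq:star} its new label is $D$. This gives the following table.
\[
\begin{array}{c|l|c|l}
\text{label of }t_k & \text{position of }t_k & \text{relabeled }D & \text{effect on }\varphi(T)\\ \hline
N & \text{leftmost, not topmost} & t_{k-1} & EN\mapsto D\\
E & \text{topmost, not leftmost} & t_j & N\sigma E\mapsto D\sigma\\
D & \text{leftmost and topmost} & t_j,\ t_{k-1} & N\sigma ED\mapsto D\sigma D
\end{array}
\]
These are the moves of Definition~\ref{def:moves}. Thus the bijection $\varphi$ maps the contractions of $T$ onto the contractions of $\varphi(T)$.
\end{proof}

\begin{example}
In Example~\ref{ex:tree}, the values of $\horiz$ along the path are $1,2,1,2,3,2,1,0$. The partners of $p_5$ and $p_6$ are $p_3$ and $p_2$. There is a right contraction at $t_2=(1,1)$, a left one at $t_5=(3,3)$, and a diagonal one at $t_6=(1,3)$. They give $NDNEED$, $NENDED$ and $NEDNED$.
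\end{example}

\section{The face poset of $A_\nu$}\label{sec:faces}

Let $I=\{i_0<\cdots<i_b\}$ and $\overline{J}=\{j_0<\cdots<j_a\}$ be the positions of the letters $E$ and $N$, respectively, in the word $E\nu N$.

\begin{definition}
An {\em arc} is a pair $(i,j)\in I\times\overline{J}$ with $i<j$. Arcs $(i,j)$ and $(i',j')$ {\em cross} if $i<i'<j<j'$. A {\em covering $(I,\overline{J})$-forest} is a set of pairwise non-crossing arcs which contains $(i_0,j_a)$ and uses every element of $I\sqcup\overline{J}$. The {\em $\nu$-associahedron} $A_\nu$ is the polytopal complex whose poset of non-empty faces is the set of covering $(I,\overline{J})$-forests under reverse inclusion.
\end{definition}

This is the definition used in~\cite[Definition 4.6]{BY21}. The complex is constructed in~\cite[Theorem 5.2]{CPS19}.

\begin{theorem}\label{thm:main}
For every lattice path $\nu$, the face poset of $A_\nu$, the poset of $\nu$-Schr\"oder trees and the poset of $\nu$-Schr\"oder paths are isomorphic.
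\end{theorem}

\begin{proof}
The number of letters $E$ before position $j_y$ is the number of points in row $y$ of $R_\nu$. So $(i_x,j_y)\mapsto(x,y)$ is a bijection from the arcs to $R_\nu$. A crossing $i_x<i_{x'}<j_y<j_{y'}$ means that $(x',y)$ is a point of $R_\nu$ with $(x,y)$ to its left and $(x',y')$ above it. The arc $(i_0,j_a)$ becomes the root, and using every element of $I\sqcup\overline{J}$ becomes meeting every line. Hence the face poset of $A_\nu$ is isomorphic to $\calT_\nu$ under reverse inclusion.

Removing a non-root node from a tree leaves a tree exactly when its row and its column each contain another node. By~\eqref{eq:star}, Definition~\ref{def:treemoves} lists all the ways this can happen. Moreover, any set lying between two trees is a tree, so one can pass from a tree to any tree it contains by removing one node at a time. Therefore reverse inclusion is the contraction order on $\calT_\nu$, and Theorem~\ref{thm:posets} completes the proof.
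\end{proof}

\begin{corollary}\label{cor:dim}
Under this isomorphism, the faces of $A_\nu$ of dimension $i$ correspond to the $\nu$-Schr\"oder paths with $i$ diagonal steps.
\end{corollary}

\begin{proof}
Replacing a $D$ by $EN$ in a $\nu$-Schr\"oder path gives a $\nu$-Schr\"oder path that it covers, so minimal paths have no diagonal steps. Each contraction adds exactly one. The number of diagonal steps is thus the rank, and rank in a face poset is dimension.
\end{proof}

\end{document}
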